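\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KB}{\mathbf{K}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove that the $\mathfrak{sl}_N$ Rasmussen invariants satisfy the adjunction inequality in connected sums of $\CPb$, for every $N$. The result extends to all exterior colors, all fields and all separable deformations. It follows that none of these invariants can detect an exotic Gluck twist through its slice genus bound. For the proof we use categorified Young symmetrizers to construct integral eigenmaps of the full twist. These supply chain maps on equivariant Khovanov--Rozansky homology for surfaces in a blow-up.
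\end{abstract}

\title[Young symmetrizers and adjunction inequalities]{Categorified Young symmetrizers and adjunction inequalities for Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rasmussen's invariant \cite{Ras10} bounds the genus of surfaces in the standard four-ball. Freedman, Gompf, Morrison and Walker \cite{FGMW10} proposed to use it to recognize exotic homotopy spheres, which raised the question of what it says about surfaces in other four-manifolds. Manolescu, Marengon, Sarkar and Willis \cite{MMSW23} proved an adjunction inequality for null-homologous surfaces in connected sums of $\CPb$, and deduced that the proposal cannot succeed for Gluck twists. Ren \cite{Ren23} extended the inequality to all homology classes.

Khovanov--Rozansky homology gives analogous invariants $s_N$ for all $N\geq 2$ \cite{Wu09,Lob09}. They carry new information: for each $N\geq3$, the invariants $s_2$, $s_N$ and the knot Floer invariant $\tau$ are linearly independent \cite{Lew14}. The two proofs just mentioned rely on the unoriented skein theory of Khovanov homology. To our knowledge the adjunction inequality has remained open for every $N\geq 3$, even in the null-homologous case. We prove it here.

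Put $Z_r=(S^3\times[0,1])\,\#\,r\CPb$. Let $\Sigma\subset Z_r$ be a smooth oriented link cobordism whose algebraic intersection numbers with the exceptional spheres are $a_1,\dots,a_r$. Set
\[
\delta(\Sigma):=-\chi(\Sigma)+\sum_{i=1}^r\big(a_i^2-|a_i|\big).
\]
Choose a field $\F$, a set $\Omega$ of $N$ elements of $\F$, and a subset $c\subset\Omega$ of size $k$, with $0<k<N$. These data determine a link invariant $s_{\Omega,c}$ (Definition \ref{def:s}). When $k=1$ and $\Omega$ is the set of complex $N$-th roots of unity, this is $s_N$, scaled to equal $2$ on the right-handed trefoil.

\begin{theorem}\label{thm:adjunction}
Let $\Sigma\subset Z_r$ be a cobordism from $L_0$ to $L_1$, each component of which has boundary in $L_1$. Then for all $N$, $\F$, $\Omega$ and $c$,
\[
s_{\Omega,c}(L_1)\leq s_{\Omega,c}(L_0)+\delta(\Sigma).
\]
\end{theorem}

All of these inequalities come from a chain map defined over the integers. Let $C(L)$ be the $GL_N$-equivariant Khovanov--Rozansky complex of $L$, with every component colored by $\Lambda^k$. Its specialization at $\Omega$ has a canonical homology class $g_c$, defined up to a scalar.

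\begin{theorem}\label{thm:maps}
Let $\Sigma\subset Z_r$ be a cobordism from $L_0$ to $L_1$, each component of which has boundary in $L_0$. There is a chain map
\[
\Phi:C(L_0)\to C(L_1)
\]
of homological degree $0$ and $q$-degree $k(N-k)\,\delta(\Sigma)$ which, for all $\F$, $\Omega$ and $c$, sends $g_c$ to a nonzero multiple of $g_c$. If $L_0$ and $L_1$ are knots, then $\Phi$ can be chosen to commute with the action of decorations at a marked point.
\end{theorem}

\begin{remark}
For knots, $\Phi$ induces a filtered isomorphism on deformed homology. The adjunction inequality therefore holds for each degree at which the filtration jumps, which covers the unreduced invariants of Lewark and Lobb \cite{LL16}. We do not prove that $\Phi$ is independent of choices, and we say nothing about negative definite manifolds other than $Z_r$.
\end{remark}

\subsection{The main idea}
Blowing up inserts a full twist. One therefore wants a map from the identity braid to the full twist $\FT_n$ which is invertible on a prescribed summand of the deformed theory and has the least possible degree.

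In his construction of the categorified Young symmetrizer $\PB_\ell$, Hogancamp \cite{Hog18} found an eigenmap for the Jucys--Murphy braid $J$, in which one strand encircles $\ell$ others. It has the form $\PB_\ell\to\PB_\ell J$, and its cone lies in the image of $\PB_{\ell+1}$. In the deformed theory each strand is labelled by an element of $\Omega$, and a symmetrizer vanishes unless all of its strands have the same label. So this eigenmap becomes invertible whenever the encircling strand is labelled differently from the rest.

We place a symmetrizer on the strands carrying the most frequent label, and use the eigenmap to unlink the other strands from them one at a time. The symmetrizer must then be removed. The obstruction to doing so lies in odd homological degree, and it vanishes by a parity argument. Induction on the number of labels gives the required map (Theorem \ref{thm:eigenmaps}).

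A surface meets an exceptional sphere in points of both signs, so we need strands of both orientations. We trade a downward strand of color $k$ for $N-k$ upward strands of color $1$, labelled by the complement of $c$. The degree of the eigenmap then accounts exactly for the term $a_i^2-|a_i|$.

\subsection{Gluck twists and torus links}

\begin{corollary}\label{cor:gluck}
Let $X$ be a homotopy $4$-sphere with $X\# r\CP\cong r\CP$ and $X\# r\CPb\cong r\CPb$ for some $r$, for instance any Gluck twist. Suppose a knot $K$ bounds a smooth orientable surface of genus $g$ in $X\smallsetminus B^4$. Then $|s_{\Omega,c}(K)|\leq 2g$ for all $N,\F,\Omega,c$. If $g=0$, then $C(K)$ is the direct sum of the complex of the unknot and a complex which becomes acyclic at every $\Omega$.
\end{corollary}

The splitting holds over $\Z$ and respects the marked point. It is the same splitting that a slice disk in $B^4$ would provide.

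\begin{corollary}\label{cor:torus}
Let $x,y\geq0$ be coprime, let $m=p+p'\geq1$, and put $a=|p-p'|$. Let $L$ be the positive torus link $T(mx,my)$ with $p'$ of its $m$ components reversed. Then
\[
s_{\Omega,c}(L)=(ax-1)(ay-1)-2\min(p,p').
\]
\end{corollary}

\subsection{Relation to other work}
\textbf{Adjunction inequalities.} The model for Theorem \ref{thm:adjunction} is the inequality of Ozsv\'ath and Szab\'o for $\tau$ \cite{OS03}. For $N=2$, Theorem \ref{thm:adjunction} and Corollary \ref{cor:torus} are due to Ren \cite{Ren23}, and the genus bound in Corollary \ref{cor:gluck} is due to \cite{MMSW23}. Ren and Willis \cite{RW24} constructed maps on Khovanov homology for cobordisms in blow-ups. The topological reduction to torus links in \S\ref{subsec:blowup} is taken from \cite{MMSW23}, and the use of the Euclidean algorithm in Corollary \ref{cor:torus} is taken from \cite{Ren23}.

\textbf{Categorical diagonalization.} Elias and Hogancamp \cite{EH18} constructed, with real coefficients, an eigenmap of $\FT_n$ for each partition of $n$. Our maps have the same degrees as theirs. We give a direct construction over $\Z$ and verify only the property that we need. The complexes $\KB_\ell$ and the recursion in Lemma \ref{lem:parity} come from \cite{EH19}; see also \cite{HM19}. What we add is the passage through this recursion with a fixed labelling, and the application to surfaces.

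\subsection{Outline of the paper}
Section \ref{sec:foams} lists the facts about foams that we use and defines $s_{\Omega,c}$. Section \ref{sec:eigen} constructs the eigenmaps. In \S\ref{subsec:reverse} and \S\ref{subsec:class} we turn them into homology classes for torus links with mixed orientations. The theorems are proved in \S\ref{subsec:blowup} and the corollaries in \S\ref{subsec:cors}.

\subsection{Notation}
We write $k'=N-k$ and $\kappa=kk'$. The upward shifts in quantum and homological degree are $q$ and $t$, and $u:=q^{-1}t$. A map $q^it^jX\to Y$ has degree $q^it^j$, and $[1]=t^{-1}$. Polynomial variables have $q$-degree $2$. The quantum factorial $[b]!$ is symmetric under $q\leftrightarrow q^{-1}$. Composition of braids and webs is written as juxtaposition and read from left to right, while $\sqcup$ places diagrams side by side. An edge of color $1$ is called \emph{thin}. Homotopy equivalence is denoted by $\simeq$.

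\section{Foams and deformed link homology}\label{sec:foams}

This section fixes conventions. Its lemmas are familiar over $\mathbb{C}$ \cite{Gor04,Wu11,RoW16}, and we include proofs that work over any field.

\subsection{Webs and foams}\label{subsec:facts}
Put
\[
A=\Z[z_1,\dots,z_N]^{S_N},\qquad A_b=\Z[z_1,\dots,z_N]^{S_b\times S_{N-b}}.
\]
We work with the equivariant $\mathfrak{gl}_N$ foams of Robert and Wagner \cite{RWa20}, which are defined over $A$. A diagram $D$ of a colored tangle or knotted web has a bounded complex $\br D$ of webs and foams. For closed $D$ we pass to state spaces and regard $\br D$ as a complex of graded free $A$-modules. Disjoint union corresponds to tensor product. We use the following facts from \cite{Wu14,QR16,ETW18,RWa20}.

\begin{enumerate}
\item[(F1)] \emph{Decorations.} The ring $A_b$ acts at each point of an edge of color $b$, and $z_1,\dots,z_b$ is called the alphabet of the edge. At a vertex, the alphabet of the thickest edge is the union of the other two. A circle of color $b$ has state space $q^{-b(N-b)}A_b$. If an arc of this circle is split into $b$ thin edges, the state space becomes $q^{-b(N-b)-\binom b2}\Z[z_1,\dots,z_N]^{S_{N-b}}$, and the thin edges act by $z_1,\dots,z_b$.

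\item[(F2)] \emph{Crossings.} A crossing of sign $\pm$ between colors $b\geq b'$ is a complex with terms $u^{\pm i}W_i$ for $0\leq i\leq b'$. The webs $W_i$ do not depend on the sign. The web $W_{b'}$ is the ladder with a single rung of color $b-b'$. If $b=N$, the other $W_i$ vanish.

\item[(F3)] \emph{Local equivalences.} Reidemeister moves II and III, reassociation of vertices, and sliding a vertex past a strand induce homotopy equivalences with no shift. Removing a positive curl of color $b$ gives the factor $q^{-b(N-b)}u^b$. Removing a positive crossing between two thin edges which then merge gives the factor $q$. An edge of color $b$ which splits into $b$ thin edges and merges again is isomorphic to $[b]!$ plain edges. An edge of color $k'$ interrupted by a digon with sides of colors $N$ and $k$ is isomorphic to one plain edge. Each equivalence takes place in a disk, so it commutes with decorations outside that disk.

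\item[(F4)] \emph{Morse moves.} Births, deaths and saddles of color $k$ give chain maps of $q$-degree $-\kappa\chi$. The birth and death are the unit and trace of a Frobenius $A$-algebra structure on $A_k$. A tube joining two facets may be replaced by the Casimir element of this structure.
\end{enumerate}

If all components of $L$ have color $k$, and $D$ is a diagram of $L$ with writhe $w$, we set
\begin{equation}\label{eq:normalize}
C(L):=(q^{\kappa}u^{-k})^{w}\br D .
\end{equation}
Suppose $D$ is the closure of a positive or a negative braid on $b$ strands. By (F2), the term of $C(L)$ in homological degree zero is $q^{\kappa w}$ times the state space of $b$ circles. Thus
\begin{equation}\label{eq:range}
C^0(L)\text{ has a basis in $q$-degrees between }\kappa(w-b)\text{ and }\kappa(w+b).
\end{equation}

\subsection{Soergel bimodules and labelled strands}
We follow \cite{Hog18} for Soergel bimodules over $\Z[x_1,\dots,x_n]$. The trivial bimodule is $\one$, and the elementary Bott--Samelson bimodules are $B_i$. We identify a braid with its Rouquier complex, so that
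\[
\sigma_i=(u^{-1}B_i\to\one),\qquad \sigma_i^{-1}=(\one\to uB_i),
\]
with $\one$ in homological degree zero.

There is a monoidal functor from Soergel bimodules to the idempotent completion of the foam category on $n$ thin upward strands, compatible with adding strands. It sends $x_i$ to the decoration on strand $i$, sends $B_i$ to the web in which strands $i,i+1$ merge and split, and sends $\sigma_i^{\pm1}$ to $u^{\mp1}\br{\sigma_i^{\pm1}}$. Indeed, Bott--Samelson bimodules over $\Z$ have the presentation of Elias and Khovanov \cite{EK10,Abe21}, and its relations hold among foams \cite{MSV13,QR16,RWa20}. We suppress this functor from the notation.

Evaluation at $\Omega$ is a homomorphism $A\to\F$, and $A_b\otimes_A\F$ is the algebra of functions on $b$-element subsets of $\Omega$. After this specialization, the endomorphism algebra of $\one$ in the foam category is the algebra of functions on $\Omega^n$. Therefore
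\[
\one=\bigoplus_{\xi\in\Omega^n}\one_\xi,\qquad \operatorname{End}(\one_\xi)=\F .
\]
We call $\xi$ a \emph{labelling}. An expression $\one_\xi X$ always refers to the specialized category, where the $q$-grading is forgotten.

\begin{lemma}\label{lem:thin}
Let $\xi\in\Omega^n$.
\begin{enumerate}
\item If $\xi_i=\xi_{i+1}$, then $\one_\xi B_i=0$. Otherwise $\one_\xi$ is a summand of $\one_\xi B_i$.
\item The complexes $\one_\xi\sigma_i$ and $\one_\xi\sigma_i^{-1}$ are homotopy equivalent up to a shift.
\item For a braid $\beta$ we have $\one_\xi\beta\simeq\beta\one_{\xi'}$, where $\xi'$ is obtained by carrying the labels along the strands. If $\beta$ is pure, then $\one_\xi\beta$ is homotopy equivalent to a shift of $\one_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $B_i$, the polynomial $(x_i-x_{i+1})^2$ acts as a decoration of the edge of color $2$, and it is invertible in $A_2\otimes_A\F$. So if $\xi_i=\xi_{i+1}$, then $\one_\xi B_i=0$ and $\one_\xi\sigma_i^{\pm1}=\one_\xi$.

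If $\xi_i\neq\xi_{i+1}$, the composition $\one\to B_i\to\one$ of the two differentials is $\pm(x_i-x_{i+1})$, which is invertible on $\one_\xi$. Hence $\one_\xi B_i\cong\one_\xi\oplus Y$ and $\one_\xi\sigma_i^{\pm1}\simeq Y[\pm1]$. This proves (1) and (2).

Polynomials slide through a thin crossing up to homotopy \cite[\S2.5]{Hog18}, which gives the first claim of (3). A pure braid can be trivialized by crossing changes, so the second claim follows from the first and from (2).
\end{proof}

\subsection{States and cobordism maps}
Write $H_\Omega(D)$ for the homology of $\br D\otimes_A\F$. For a $k$-colored link, $H_\Omega(L)$ is defined using $C(L)$ instead. A \emph{state} of a colored link assigns a $b$-element subset of $\Omega$ to each component of color $b$. Decorations at one marked point on each component decompose the homology into summands indexed by states.

\begin{lemma}\label{lem:states}
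This decomposition does not depend on the marked points, and each summand is one-dimensional.
\end{lemma}
\begin{proof}
Consider a crossing of colors $b$ and $b'$. Split both strands into thin edges and slide the vertices, so that the crossing is replaced by $bb'$ thin crossings. By (F3) this replaces the complex by $b!\,b'!$ copies of itself, compatibly with decorations outside the region.

Polynomials slide through thin crossings, so decorations slide through the original crossing in homology. By Lemma \ref{lem:thin}(2), changing a thin crossing does not change the dimension of a summand. The same is then true of the original crossing. We may therefore assume that the link is trivial, and apply (F1).
\end{proof}

A cobordism $\Sigma\subset S^3\times[0,1]$ of $k$-colored links, presented as a sequence of Reidemeister and Morse moves, gives a chain map $C(\Sigma)$ of degree $q^{-\kappa\chi(\Sigma)}$.

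\begin{lemma}\label{lem:cob}
The matrix coefficient of $C(\Sigma)$ between two states is a sum of nonzero terms. There is one term for each assignment of $k$-element subsets of $\Omega$ to the components of $\Sigma$ which extends the two states.
\end{lemma}
\begin{proof}
It suffices to treat a single move. Each move commutes with decorations outside its disk, so the coefficient vanishes if the states are incompatible. Suppose they are compatible. A Reidemeister move is invertible, so its coefficient is nonzero.

Let $e_c$ be the primitive idempotents of $A_k\otimes_A\F$, and let $\varepsilon$ be the Frobenius trace. Nondegeneracy gives $\varepsilon(e_c)\neq0$. A birth has coefficient $1$ and a death has coefficient $\varepsilon(e_c)$. A saddle followed by its reverse is a tube, which acts by $\sum_c\varepsilon(e_c)^{-1}e_c\otimes e_c$. This is nonzero on a compatible state, so the saddle is too.
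\end{proof}

Let $g_c(L)$ span the summand for the state which assigns $c$ to every component. Applying Lemma \ref{lem:cob} to a connected cobordism from the unknot shows that $g_c(L)$ has homological degree zero. The complex $C(L)\otimes_A\F$ is filtered by the spans of the images of elements of $q$-degree at most $j$. The \emph{degree} of a homology class is the least $j$ for which it has a representative in that subcomplex.

\begin{definition}\label{def:s}
Let $L^*$ be the mirror image of $L$ with its orientation reversed. Set
\[
s_{\Omega,c}(L):=1-\kappa^{-1}\deg g_c(L^*).
\]
\end{definition}

For the unlink $U_m$ we have $\deg g_c\leq\kappa m$ by \eqref{eq:range}. Equality holds because $m$ deaths have degree $-\kappa m$ and do not kill $g_c$. Thus
\begin{equation}\label{eq:unlink}
s_{\Omega,c}(U_m)=1-m .
\end{equation}

\section{Eigenmaps of the full twist}\label{sec:eigen}

The complexes in this section are bounded above complexes of Soergel bimodules over $\Z$. Foams enter only through the summands $\one_\xi$.

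\subsection{Statement of the theorem}
For a partition $\pi$ of the set $\{1,\dots,n\}$ into blocks of sizes $\lambda_1,\lambda_2,\dots$, put
\[
\rho(\pi)=\sum_{i<j}\min(\lambda_i,\lambda_j),\qquad e(\pi)=\sum_{i<j}\lambda_i\lambda_j .
\]

\begin{theorem}\label{thm:eigenmaps}
There is a chain map
\[
\alpha_\pi:q^{2\rho(\pi)}u^{-2e(\pi)}\one\to\FT_n
\]
with the following property. For every $N$, $\F$ and $\Omega$, and every labelling $\xi$ whose level sets are the blocks of $\pi$, the map $\one_\xi\alpha_\pi$ is a homotopy equivalence.
\end{theorem}

\subsection{The symmetrizers}
Let $H(X)$ be the cohomology of the bigraded complex $\Hom(\one,X)$. It is the part of the triply graded homology in Hochschild degree zero, and it is unchanged when $X$ is conjugated by a braid. Call $X$ \emph{even} if $H(X)$ vanishes in odd homological degrees.

We recall what we need from \cite[\S\S2.3--2.5, 3.2, 4.7]{Hog18}. There is a central idempotent complex $\PB_\ell$ on $\ell$ strands, with $\PB_1=\one$. Its image consists of the complexes which kill every $B_i$ on both sides, and these complexes absorb braids. For $\ell\geq2$ the image contains a complex $\QB_\ell$. Both $\PB_\ell$ and $\QB_\ell$ are invariant, up to homotopy, under reversing the order of the strands. Moreover:
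\begin{enumerate}
\item[(a)] For $J=\sigma_1\cdots\sigma_\ell\sigma_\ell\cdots\sigma_1$ there is a distinguished triangle
\[
q^2u^{-2\ell}(\one_1\sqcup\PB_\ell)\to(\one_1\sqcup\PB_\ell)J\to\QB_{\ell+1}\to .
\]
\item[(b)] $(\QB_i\sqcup\one_{\ell-i})\PB_\ell\simeq(\one_{\ell-i}\sqcup\QB_i)\PB_\ell$ for $2\leq i\leq\ell$.
\item[(c)] The partial trace $\Tr$ over the last strand preserves triply graded homology and is bilinear over complexes on the other strands. The complex $\Tr(\QB_{\ell+1})$ is the sum of $\PB_\ell$ and a shift of $\PB_\ell$ into Hochschild degree one.
\end{enumerate}

Following \cite{EH19}, put $\KB_1=\one$ and $\KB_{\ell+1}=(\one_1\sqcup\KB_\ell)\QB_{\ell+1}$. From now on $\KB_\ell$ is always placed on the last $\ell$ strands, and $\FT_j$ on the first $j$ strands.

\begin{lemma}\label{lem:K}
The complex $\KB_\ell$ kills the $B_i$ and absorbs the braids on its strands. With $J$ placed on the last $\ell+1$ strands, there is a distinguished triangle
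\begin{equation}\label{eq:triangle}
q^2u^{-2\ell}\KB_\ell\to\KB_\ell J\to\KB_{\ell+1}\to .
\end{equation}
For a complex $X$ on at least $\ell$ strands, $H(\KB_{\ell+1}(X\sqcup\one_1))\cong H(\KB_\ell X)$.
\end{lemma}
\begin{proof}
The first claim holds because $\KB_\ell$ is in the image of $\PB_\ell$. The triangle is (a) multiplied on the left by $\KB_\ell$. By (b) and centrality of $\PB_\ell$, the product $\KB_\ell=\QB_2\cdots\QB_\ell$ is unchanged up to homotopy when each factor is moved from the last strands to the first. So on $\ell+1$ strands we have $\KB_{\ell+1}\simeq(\KB_\ell\sqcup\one_1)\QB_{\ell+1}$. The last claim now follows from (c).
\end{proof}

\subsection{Parity}
Let $v$ be a word with $j$ zeros and $\ell\geq1$ ones, and put $n=j+\ell$. Let $b_v$ be the positive permutation braid which rearranges $0^j1^\ell$ into $v$ without crossing equal letters. A bar over a braid denotes the reversed word. Define
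\[
\gamma_v=b_v\bar b_v,\qquad C_v=\KB_\ell\,\gamma_v\FT_j .
\]

Suppose $j\geq1$. Put $d=\sigma_{j-1}\cdots\sigma_1$ and $f=\sigma_j\cdots\sigma_{n-1}$, so that
\[
J=f\bar f,\qquad \FT_j=d^j=d\bar d\FT_{j-1}.
\]
If $w$ has $j-1$ zeros and $\ell$ ones, then
\[
b_{w0}=f(b_w\sqcup\one_1),\qquad b_{0w}=\one_1\sqcup b_w,\qquad b_{1w}=d\,b_{0w}.
\]
Since $\bar fd=\sigma_{n-1}\cdots\sigma_1$, we have $(\gamma_w\sqcup\one_1)\bar fd=\bar fd(\one_1\sqcup\gamma_w)$. Therefore
\begin{equation}\label{eq:braids}
\gamma_{w0}\,d=Jd\,\gamma_{0w},\qquad \gamma_{1w}=d\,\gamma_{0w}\,\bar d .
\end{equation}
The braid $\gamma_{1^\ell0^j}$ is a cabled double crossing, and $\gamma_{0^j1^\ell}$ is trivial. Applying the first identity $j$ times gives
\begin{equation}\label{eq:FT}
\FT_n=(\one_j\sqcup\FT_\ell)\,\gamma_{1^\ell0^j}\FT_j=(\one_j\sqcup\FT_\ell)(Jd)^j .
\end{equation}

\begin{lemma}[\cite{EH19}]\label{lem:parity}
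Each $C_v$ is even.
\end{lemma}
\begin{proof}
We induct on $n$, and then on the number of zeros at the end of $v$. The case $n=1$ is clear.

Suppose $v=w1$. If $\ell\geq2$, then $H(C_v)\cong H(C_w)$ by Lemma \ref{lem:K}. If $\ell=1$, then $C_v=\FT_{n-1}\sqcup\one_1$, so $H(C_v)=H(\FT_{n-1})\otimes\Z[x_n]$. Here $\FT_{n-1}=C_{10^{n-2}}$ by \eqref{eq:FT}.

Suppose $v=w0$, and put $\theta=d\,\gamma_{0w}\,d^{-1}\FT_j$. By \eqref{eq:braids},
\begin{equation}\label{eq:theta}
\gamma_{w0}\FT_j=J\theta,\qquad \KB_\ell\theta\simeq d\,C_{0w}\,d^{-1},\qquad \KB_{\ell+1}\theta\simeq C_{1w}.
\end{equation}
The second relation holds because $d$ commutes with $\KB_\ell$ and $\FT_j$. The third holds because $\theta=d\gamma_{0w}\bar d\FT_{j-1}$. Multiplying \eqref{eq:triangle} by $\theta$ exhibits $C_v$ as an extension of $C_{1w}$ and an even shift of a conjugate of $C_{0w}$. Both words end in fewer zeros than $v$.
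\end{proof}

Multiply \eqref{eq:triangle} on the right by $J^{-1}$, which $\KB_{\ell+1}$ absorbs. This gives a triangle
\begin{equation}\label{eq:unit}
q^2u^{-2\ell}\KB_\ell J^{-1}\to\KB_\ell\to\KB_{\ell+1}\to .
\end{equation}
Let $\eta_\ell:\one=\KB_1\to\cdots\to\KB_\ell$ be the composition of the maps so obtained.

\begin{lemma}\label{lem:lift}
For $1\leq\ell\leq n$, the map $H(\FT_n)\to H(\KB_\ell\FT_n)$ induced by $\eta_\ell$ is surjective in even homological degrees.
\end{lemma}
\begin{proof}
Let $\ell<n$ and $w=1^\ell0^{j-1}$. By \eqref{eq:FT} and \eqref{eq:theta}, we have $\FT_n=(\one_j\sqcup\FT_\ell)J\theta$. The braid $J$ commutes with $\one_j\sqcup\FT_\ell$, so $\KB_\ell J^{-1}\FT_n\simeq\KB_\ell\theta$. This complex is even by \eqref{eq:theta} and Lemma \ref{lem:parity}. The long exact sequence of \eqref{eq:unit} now shows that $H(\KB_\ell\FT_n)\to H(\KB_{\ell+1}\FT_n)$ is surjective in even degrees.
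\end{proof}

\subsection{Constructing the eigenmaps}

\begin{lemma}\label{lem:Klabel}
If the last $\ell$ entries of $\xi$ are not all equal, then $\one_\xi\KB_\ell\simeq0$. If they are all equal, then $\one_\xi\eta_\ell$ is not null-homotopic.
\end{lemma}
\begin{proof}
In the first case, $\one_\xi$ is a summand of $\one_\xi B_i$ for some $B_i$ which kills $\KB_\ell$.

In the second case, $\one_\xi$ kills every nontrivial Bott--Samelson bimodule on the last $\ell$ strands. For $i<\ell$ it follows that $\one_\xi\KB_i$ is a complex of sums of copies of $\one_\xi$, and that $\one_\xi\KB_iJ^{-1}\cong\one_\xi\KB_i$. Put $V_i=\Hom(\one_\xi,\one_\xi\KB_i)$. Then $V_1=\F$, and \eqref{eq:unit} gives triangles
\[
V_i[2i]\to V_i\to V_{i+1}\to .
\]
By induction, $V_i$ has no cohomology in positive degrees and $H^0(V_i)\to H^0(V_{i+1})$ is an isomorphism. So the class of $\one_\xi\eta_\ell$ in $H^0(V_\ell)$ is nonzero.
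\end{proof}

\begin{lemma}\label{lem:unlink}
For $n=j+\ell$ there is a chain map
\[
\phi:q^{2j}u^{-2j\ell}\,\KB_\ell\FT_j\to\KB_\ell\FT_n
\]
such that $\one_\xi\phi$ is a homotopy equivalence whenever $\xi_{j+1}\notin\{\xi_1,\dots,\xi_j\}$.
\end{lemma}
\begin{proof}
Put $X_i=\KB_\ell\,d^i(Jd)^{j-i}$ for $0\leq i\leq j$. Then $X_0\simeq\KB_\ell\FT_n$ by \eqref{eq:FT}, and $X_j=\KB_\ell\FT_j$. Since $d$ commutes with $\KB_\ell$, the triangle \eqref{eq:triangle} gives a map $q^2u^{-2\ell}X_{i+1}\to X_i$ with cone
\[
d^i\,\KB_{\ell+1}\,d\,(Jd)^{j-i-1}.
\]
We have $\one_\xi d^i\simeq d^i\one_{\xi'}$, where $\xi'$ is obtained by permuting the first $j$ entries of $\xi$. In particular $\xi'_j\neq\xi'_{j+1}$, so $\one_\xi$ kills the cone by Lemma \ref{lem:Klabel}. Let $\phi$ be the composition of these $j$ maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigenmaps}]
We induct on $n$, starting from the trivial case $n=0$. The full twist is central in the braid group. By Lemma \ref{lem:thin}(3), conjugating by a braid turns a solution for $\pi$ into a solution for any permutation of $\pi$. So we may assume that the last $\ell$ strands form a block of maximal size. Let $\pi'$ be the induced partition of the first $j=n-\ell$ strands. Then
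\[
\rho(\pi)=\rho(\pi')+j,\qquad e(\pi)=e(\pi')+j\ell .
\]
Hence the composition
\[
\psi:=\phi\circ(\alpha_{\pi'}\sqcup\eta_\ell):\ q^{2\rho(\pi)}u^{-2e(\pi)}\one\to\KB_\ell\FT_n
\]
has the required degree, and its homological degree is even. By Lemma \ref{lem:lift} there is a chain map $\alpha_\pi$ to $\FT_n$, of the same degree, with $(\eta_\ell\FT_n)\circ\alpha_\pi\simeq\psi$. This construction does not involve $N$, $\F$ or $\Omega$.

Let $\xi$ have level sets $\pi$. Write $\psi=\phi\circ(\alpha_{\pi'}\sqcup\KB_\ell)\circ\eta_\ell$. After applying $\one_\xi$, the map $\phi$ is a homotopy equivalence by Lemma \ref{lem:unlink}, and so is $\alpha_{\pi'}\sqcup\KB_\ell$ by induction. The map $\one_\xi\eta_\ell$ is not null-homotopic by Lemma \ref{lem:Klabel}. Thus $\one_\xi\psi$ is not null-homotopic, and neither is $\one_\xi\alpha_\pi$.

By Lemma \ref{lem:thin}(3), $\one_\xi\alpha_\pi$ is then a nonzero morphism between two shifts of $\one_\xi$. Since $\operatorname{End}(\one_\xi)=\F$, it is invertible.
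\end{proof}

\section{Surfaces in blow-ups}\label{sec:surfaces}

We now convert the eigenmaps into homology classes and glue these classes into cobordisms.

\subsection{Statement of the key proposition}
Let $p,p'\geq0$, and put $m=p+p'$ and $a=|p-p'|$. Let $T^{p,p'}$ be the closure of the positive full twist on $m$ strands, with $p'$ components reversed and every component colored $k$. Its standard diagram has writhe
\[
w=p(p-1)+p'(p'-1)-2pp'=a^2-m .
\]
The \emph{$c$-component} of a cycle is the coefficient of $g_c$ in its image in $H_\Omega$.

\begin{proposition}\label{prop:class}
There is a cycle $\zeta\in C^0(T^{p,p'})$ of $q$-degree $\kappa(a^2-a-m)$ whose $c$-component is nonzero for all $\F$, $\Omega$ and $c$.
\end{proposition}

We first check that no smaller degree is possible. This will let us pick out $\zeta$ from a finite list of candidates.

\begin{lemma}\label{lem:sharp}
A homogeneous cycle in $C^0(T^{p,p'})$ of $q$-degree less than $\kappa(a^2-a-m)$ has zero $c$-component.
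\end{lemma}
\begin{proof}
Put $\mu=\min(p,p')$, so that $m=a+2\mu$. Two adjacent, oppositely oriented components on the standard torus bound an annulus which misses the other components. A saddle across this annulus turns them into a split unknot. Thus $\mu$ saddles give a cobordism from $T^{p,p'}$ to the closure $L'$ of a positive braid with $a+\mu$ strands and $a^2-a$ crossings.

The image of our cycle has $q$-degree less than
\[
\kappa(a^2-a-m+\mu)=\kappa\big(a^2-a-(a+\mu)\big),
\]
so it is zero by \eqref{eq:range}. Every component of the cobordism meets $L'$. By Lemma \ref{lem:cob}, the $c$-component of the image is a nonzero multiple of that of the original cycle.
\end{proof}

\subsection{Reversing components}\label{subsec:reverse}
Let $\widetilde T$ be the diagram obtained from $T^{p,p'}$ by restoring the orientation of the $p'$ reversed components and coloring them $k'$. Let $\tilde c$ be the state of $\widetilde T$ which assigns $c$ to the first $p$ components and $\Omega\smallsetminus c$ to the others.

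\begin{lemma}\label{lem:reverse}
Put $E=2kpp'+(k'-k)p'(p'-1)$. There is a homotopy equivalence $\br{\widetilde T}\simeq u^E\br{T^{p,p'}}$ which matches the state $\tilde c$ with the constant state $c$.
\end{lemma}
\begin{proof}
Form a diagram $D$ from $T^{p,p'}$ by adding, next to each reversed component, a blackboard parallel copy of color $N$ with the opposite orientation. We simplify $\br D$ in two ways.

By (F2), a crossing of sign $\pm$ between colors $N$ and $b$ is a single web shifted by $u^{\pm b}$, and the web does not depend on the sign. Let $E(D)$ be the sum of these exponents over all crossings involving a strand of color $N$. By (F3), the complex $u^{-E(D)}\br D$ is unchanged when we move the new components or change crossings involving them. We can therefore turn them into disjoint circles, each with state space $A$. This gives $\br D\simeq u^{E(D)}\br{T^{p,p'}}$.

Any two components of $T^{p,p'}$ cross twice. A reversed and an unreversed component together contribute $2k$ to $E(D)$. Two reversed components contribute $2(N-2k)=2(k'-k)$. Hence $E(D)=E$.

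For the second simplification, make a Reidemeister II move between each reversed component and its parallel copy. By (F2), each of the two new crossings is a web in which the antiparallel strands merge into an edge of color $k'$ and separate again. The new edge is oriented like the strand of color $N$, and the two shifts cancel. The pair of components has become a loop of color $k'$ interrupted by two digons with sides of colors $N$ and $k$. One digon is short, and the other runs around the component. Shorten the long one by sliding a vertex, and then remove both, using (F3). The result is $\br D\simeq\br{\widetilde T}$.

All the equivalences commute with decorations outside their disks. By (F1), the edges of colors $k$ and $k'$ at a vertex with an edge of color $N$ are labelled by complementary subsets of $\Omega$. This gives the claim about states.
\end{proof}

\subsection{Constructing the class}\label{subsec:class}

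\begin{proof}[Proof of Proposition \ref{prop:class}]
Take $n=pk+p'k'$ thin strands, grouped into $p$ bundles of size $k$ and $p'$ bundles of size $k'$. Let $G$ be the web which merges each bundle into one edge and splits it again. Put
\[
\nu=p\tbinom k2+p'\tbinom{k'}2 .
\]

Given $c\subset\Omega$, order $c$ and its complement. Label each of the first $p$ bundles by the elements of $c$ in order, and each of the other bundles by the elements of $\Omega\smallsetminus c$ in order. Call this labelling $\xi$. Its partition $\pi$ into level sets does not depend on $\F$, $\Omega$ or $c$. It has $k$ blocks of size $p$ and $k'$ blocks of size $p'$, where empty blocks are ignored. Thus
\begin{gather*}
2\rho(\pi)=2\nu+\kappa(m-a),\\
h:=n(n-1)-2e(\pi)=kp(p-1)+k'p'(p'-1)=E+kw .
\end{gather*}

The Rouquier complex $\FT_n$ corresponds to $u^{-n(n-1)}\br{\FT_n}$. Composing $\alpha_\pi$ with $G$ and taking braid closures therefore gives a chain map
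\[
\widehat\alpha:\br{\widehat G}\to\br{\widehat{\FT_nG}}\qquad\text{of degree }q^{2\rho(\pi)}u^{h}.
\]
By (F1), the source is a shifted ring whose unit $1$ lies in $q$-degree $-\kappa m-\nu$. After specialization, this unit has a nonzero component in the summand labelled $\xi$. On that summand $\widehat\alpha$ is a homotopy equivalence, by Theorem \ref{thm:eigenmaps}. The labelling $\xi$ induces the labels of $\tilde c$ on the merged edges of $G$. So $\widehat\alpha(1)$ has a nonzero component in the part of the specialized homology where those edges are labelled by $\tilde c$.

We now simplify the target. The braid $\FT_n$ is the product of the cabled full twist on the $m$ bundles and a full twist inside each bundle. The internal twists have $2\nu$ crossings in total, and $G$ absorbs them with the factor $q^{2\nu}$. Next slide the vertices of $G$ through the cabled twist and remove the digons. By (F3), Lemma \ref{lem:reverse} and \eqref{eq:normalize},
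\begin{align*}
\br{\widehat{\FT_nG}}&\simeq q^{2\nu}\,[k]!^{\,p}\,[k']!^{\,p'}\br{\widetilde T}\\
&\simeq q^{2\nu-\kappa w}\,u^{h}\,[k]!^{\,p}\,[k']!^{\,p'}\,C(T^{p,p'}).
\end{align*}
These equivalences are defined over $A$, and they match the labels $\tilde c$ with the constant state $c$.

The Laurent polynomial $[k]!^{\,p}[k']!^{\,p'}$ is a sum of monomials $q^{-\nu+2i}$ with $i\geq0$, and $i=0$ occurs exactly once. The component of $\widehat\alpha(1)$ in a summand indexed by $q^{-\nu+2i}$ is a cycle in $C(T^{p,p'})$. It has homological degree zero and $q$-degree
\[
\big(2\rho(\pi)-\kappa m-\nu\big)-(2\nu-\kappa w)+\nu-2i=\kappa(a^2-a-m)-2i .
\]
Let $\zeta$ be the component with $i=0$. For each choice of $\F$, $\Omega$ and $c$, at least one of these cycles has nonzero $c$-component. Lemma \ref{lem:sharp} excludes those with $i>0$, so $\zeta$ has nonzero $c$-component.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec:blowup}

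\begin{proof}[Proof of Theorem \ref{thm:maps}]
Make $\Sigma$ transverse to the exceptional spheres. Suppose it meets the $i$-th sphere in $p_i$ positive and $p_i'$ negative points, and put $m_i=p_i+p_i'$. Then $|p_i-p_i'|=|a_i|$.

Remove small tubular neighborhoods of the spheres. What remains of $Z_r$ is $S^3\times[0,1]$ with $r$ balls deleted. The surface meets the boundary of the $i$-th ball in $m_i$ positive Hopf fibers, of which $p_i'$ are reversed. This is the link $T^{p_i,p_i'}$. Join the deleted balls to $S^3\times\{0\}$ by tubes disjoint from the surface. We obtain a cobordism $\Sigma'$ in $S^3\times[0,1]$ from the split union
\[
L_0\sqcup T^{p_1,p_1'}\sqcup\cdots\sqcup T^{p_r,p_r'}
\]
to $L_1$. It satisfies $\chi(\Sigma')=\chi(\Sigma)-\sum m_i$, and each of its components has boundary in $L_0$.

Let $\zeta_i$ be the cycles from Proposition \ref{prop:class}, and define
\[
\Phi(y):=C(\Sigma')(y\otimes\zeta_1\otimes\cdots\otimes\zeta_r).
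\]
This is a chain map of homological degree zero. Its $q$-degree is
\[
-\kappa\Big(\chi(\Sigma)-\sum_i m_i\Big)+\kappa\sum_i\big(a_i^2-|a_i|-m_i\big)=\kappa\,\delta(\Sigma).
\]
The only assignment of subsets to the components of $\Sigma'$ which gives $c$ on all of $L_0$ is the constant one. By Lemma \ref{lem:cob}, $\Phi(g_c)$ is a nonzero multiple of $g_c$ times the product of the $c$-components of the $\zeta_i$. That product is nonzero.

If $L_0$ and $L_1$ are knots, join their marked points by an arc in $\Sigma'$. After an isotopy, a neighborhood of this arc is a vertical strip. Then $\Sigma'$ can be presented by moves which avoid the marked point, and $\Phi$ commutes with decorations there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjunction}]
Reflect both factors of $S^3\times[0,1]$. This preserves orientation, and it turns $\Sigma$ into a cobordism in $Z_r$ from $L_1^*$ to $L_0^*$ with the same value of $\delta$. Theorem \ref{thm:maps} gives
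\[
\deg g_c(L_0^*)\leq\deg g_c(L_1^*)+\kappa\,\delta(\Sigma).
\]
By Definition \ref{def:s}, this is the required inequality.
\end{proof}

\subsection{Proofs of the corollaries}\label{subsec:cors}

\begin{proof}[Proof of Corollary \ref{cor:gluck}]
Gluck twists satisfy the hypothesis with $r=1$ \cite{Mel77}. Puncturing the surface gives a connected cobordism of genus $g$ from the unknot $U_1$ to $K$ in $(S^3\times[0,1])\#X$. Reflecting the interval gives a cobordism from $K$ to $U_1$ in $(S^3\times[0,1])\#\overline X$.

Take the connected sum with $r\CPb$ away from the surfaces. By hypothesis both manifolds become $Z_r$, and both cobordisms have $\delta=2g$. The genus bound follows from Theorem \ref{thm:adjunction} and \eqref{eq:unlink}.

If $g=0$, Theorem \ref{thm:maps} gives $A_k$-linear chain maps $C(U_1)\to C(K)\to C(U_1)$ of degree zero. Since $C(U_1)=q^{-\kappa}A_k$, their composition is multiplication by an integer. This integer is nonzero in every field with at least $N$ elements, so it is $\pm1$. Hence $C(U_1)$ is a summand of $C(K)$. Both maps induce isomorphisms on $H_\Omega$, so the complementary summand is acyclic at every $\Omega$.
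\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Put $\mu=\min(p,p')$. We prove the upper bound by the Euclidean algorithm. The link and the formula are both symmetric in $x$ and $y$. For $(x,y)=(1,0)$ the formula is \eqref{eq:unlink}.

Replacing $(x,y)$ by $(x,x+y)$ inserts a positive full twist on $mx$ strands, whose algebraic count is $\pm ax$. Blowing down a $(-1)$-framed unknot around these strands realizes the twist by a union of annuli in $Z_1$, with $\delta=ax(ax-1)$. This is exactly the amount by which the formula increases. So Theorem \ref{thm:adjunction} gives the upper bound.

For the lower bound we may assume $x\geq1$. As in Lemma \ref{lem:sharp}, $\mu$ saddles join $L$ to $L'=T(ax,ay)\sqcup U_\mu$, and every component of this cobordism meets $L'$. The link $L'$ is the closure of a positive braid with $ax+\mu$ strands and $(ax-1)ay$ crossings. Apply \eqref{eq:range} to $(L')^*$, and then Lemma \ref{lem:cob}. This gives
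\[
\kappa^{-1}\deg g_c(L^*)\leq-(ax-1)ay+(ax+\mu)+\mu ,
\]
which is the inequality $s_{\Omega,c}(L)\geq(ax-1)(ay-1)-2\mu$.
\end{proof}

\begin{thebibliography}{MMSW23}
\small
\bibitem[Abe21]{Abe21} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).
\bibitem[EH18]{EH18} B.~Elias and M.~Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.
\bibitem[EH19]{EH19} B.~Elias and M.~Hogancamp, \emph{On the computation of torus link homology}, Compos. Math. 155 (2019).
\bibitem[EK10]{EK10} B.~Elias and M.~Khovanov, \emph{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci. (2010).
\bibitem[ETW18]{ETW18} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018).
\bibitem[FGMW10]{FGMW10} M.~Freedman, R.~Gompf, S.~Morrison and K.~Walker, \emph{Man and machine thinking about the smooth 4-dimensional Poincar\'e conjecture}, Quantum Topol. 1 (2010).
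\bibitem[Gor04]{Gor04} B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.
\bibitem[HM19]{HM19} M.~Hogancamp and A.~Mellit, \emph{Torus link homology}, arXiv:1909.00418.
\bibitem[Hog18]{Hog18} M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links}, Geom. Topol. 22 (2018); arXiv:1505.08148.
\bibitem[Lew14]{Lew14} L.~Lewark, \emph{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. 260 (2014).
\bibitem[LL16]{LL16} L.~Lewark and A.~Lobb, \emph{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. 112 (2016).
\bibitem[Lob09]{Lob09} A.~Lobb, \emph{A slice genus lower bound from $\mathfrak{sl}(n)$ Khovanov--Rozansky homology}, Adv. Math. 222 (2009).
\bibitem[Mel77]{Mel77} P.~Melvin, \emph{Blowing up and down in 4-manifolds}, Ph.D. thesis, University of California, Berkeley, 1977.
\bibitem[MMSW23]{MMSW23} C.~Manolescu, M.~Marengon, S.~Sarkar and M.~Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. 172 (2023).
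\bibitem[MSV13]{MSV13} M.~Mackaay, M.~Sto\v{s}i\'c and P.~Vaz, \emph{A diagrammatic categorification of the $q$-Schur algebra}, Quantum Topol. 4 (2013).
\bibitem[OS03]{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003).
\bibitem[QR16]{QR16} H.~Queffelec and D.~Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016).
\bibitem[Ras10]{Ras10} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).
\bibitem[Ren23]{Ren23} Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.
\bibitem[RoW16]{RoW16} D.~Rose and P.~Wedrich, \emph{Deformations of colored $\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. 20 (2016).
\bibitem[RW24]{RW24} Q.~Ren and M.~Willis, \emph{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.
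\bibitem[RWa20]{RWa20} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020).
\bibitem[Wu09]{Wu09} H.~Wu, \emph{On the quantum filtration of the Khovanov--Rozansky cohomology}, Adv. Math. 221 (2009).
\bibitem[Wu11]{Wu11} H.~Wu, \emph{Generic deformations of the colored $\mathfrak{sl}(N)$-homology for links}, Algebr. Geom. Topol. 11 (2011).
\bibitem[Wu14]{Wu14} H.~Wu, \emph{A colored $\mathfrak{sl}(N)$ homology for links in $S^3$}, Dissertationes Math. 499 (2014).
\end{thebibliography}

\end{document}
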